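# A short proof of the Borisov–Kremnizer theorem on smooth de Rham spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borisov and Kremnizer showed that the de Rham space of a $C^\infty$-scheme, formed with the $\infty$-nilpotents of Moerdijk and Reyes, is the quotient by the germ of the diagonal. We give a short, self-contained proof under the same hypotheses. One series of cutoff functions yields two facts. First, $a$ is $\infty$-nilpotent exactly when $\theta(a)=0$ for some smooth $\theta\colon\mathbb R\to\mathbb R$ vanishing exactly at $0$. Second, Krull's intersection theorem holds with such functions in place of powers. The theorem then follows as it does for ordinary nilpotents. We also show that a universal property stated in the original paper must be read among closed subschemes.

## 1. The theorem

### Definitions

All rings and morphisms are $C^\infty$-rings and $C^\infty$-morphisms. We use two basic facts [MR91, Ch. I].

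- The quotient of a ring by any ideal is again a ring.
- The free ring on a set $E$ is $C^\infty(\mathbb R^E)$, the ring of smooth functions depending on finitely many coordinates.

A ring is *finitely generated and point-determined* if it is the quotient of some $C^\infty(\mathbb R^n)$ by the ideal of all functions vanishing on a closed set.

A *presheaf* is a functor from rings to sets. A *scheme* $X=\operatorname{Spec}C$ is the presheaf $X(B)=\operatorname{Hom}(C,B)$. Its *closed subschemes* are the spectra of quotients of $C$.

We treat two cases together. In the *nil case*, $\sqrt I$ is the usual radical of an ideal $I\subseteq A$. In the *$\infty$-case*, it is the radical of [MR86],
$$\sqrt I=\{a\in A:\ (A/I)\{a^{-1}\}=0\},$$
where $a$ is inverted in the category of $C^\infty$-rings. Every nonzero ring has a quotient that is a field, so this radical is the intersection of the kernels of all morphisms from $A$ to fields that kill $I$. Hence in both cases $\sqrt I$ is an ideal containing $I$, the operation is monotone and idempotent, and morphisms send $\sqrt0$ into $\sqrt0$.

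The *de Rham space* of $X$ is the presheaf
$$X_{\rm dR}(B)=X(B/\sqrt0).$$
Call $X$ *injective* if $X(B)\to X_{\rm dR}(B)$ is onto for every $B$. This is called $\mathrm R_{\rm nil}$-injective or $\mathrm R_\infty$-injective in [BK], according to the case.

For an ideal $J\subseteq A$ put
$$\mathcal I(J)=\{\text{ideals }\mathfrak a\subseteq A:\ \sqrt{\mathfrak a}=\sqrt J\},\qquad N_J=\operatorname*{colim}_{\mathfrak a\in\mathcal I(J)}\operatorname{Spec}(A/\mathfrak a),$$
with the colimit taken in presheaves. We call $N_J$ the *infinitesimal neighbourhood* of $\operatorname{Spec}(A/J)$.

In the nil case put $G_J=\bigcap_{\mathfrak a\in\mathcal I(J)}\mathfrak a$. Then $\operatorname{Spec}(A/G_J)$ is the *infinite jet*, or formal neighbourhood, along $J$. In the $\infty$-case put
$$G_J=\{f:\ fb=0\text{ for some }b\text{ invertible modulo }J\}=\{f:\ f=fg\text{ for some }g\in J\}.$$
The two descriptions agree because $b$ is invertible modulo $J$ exactly when it divides $1-g$ for some $g\in J$. Here $\operatorname{Spec}(A/G_J)$ is the *germ* along $J$.

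### Statement

**Theorem 1** (Borisov–Kremnizer [BK, Propositions 5 and 8–11]). *Let $X$ be any scheme, and let $N$ be the infinitesimal neighbourhood of the diagonal in $X\times X$. In both cases:*

*(a) $N=X\times_{X_{\rm dR}}X$. Consequently $X\to X_{\rm dR}$ is the coequalizer of $N\rightrightarrows X$ if, and only if, $X$ is injective.*

*(b) $N\rightrightarrows X$ is a subgroupoid of the pair groupoid. Its nerve consists of the infinitesimal neighbourhoods of the main diagonals $X\subseteq X^m$. If $X$ is injective, the map from this nerve to $X_{\rm dR}$ is an objectwise, hence also a local, weak equivalence.*

*Moreover, let $J$ be any ideal of any ring $A$, for example the ideal of the diagonal.*

*(c) Every $\mathfrak a\in\mathcal I(J)$ contains $G_J$. The ideals $\mathfrak a/G_J$ define a linear topology on $A/G_J$, and*
$$N_J(B)=\operatorname{Hom}_{\rm cont}(A/G_J,B)\qquad(B\text{ discrete}).$$

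*(d) In the $\infty$-case, if $A$ is finitely generated and point-determined, then*
$$G_J=\bigcap_{\mathfrak a\in\mathcal I(J)}\mathfrak a .$$
*Thus the topology is separated, and the germ is the reflection of $N_J$ among closed subschemes of $\operatorname{Spec}A$, that is, the smallest one containing $N_J$.*

Parts (a) and (c) say that $X_{\rm dR}$ is the quotient of $X$ by the topologized germ of the diagonal, or by its formal neighbourhood in the nil case.

One phrase differs from the source. Proposition 9 of [BK] calls the germ the reflection among *all* schemes over $X\times X$. What is proved there is the equality in (d), and a footnote warns of obstructions to integrability. Section 5 computes the reflection among all schemes and shows that the literal wording is false, already for $X=\mathbb R$. The proof of Theorem 1 does not use that section.

### Previous work

We use the numbering of the arXiv version of [BK]. The proof there has two difficult steps, each with its own appendix.

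1. The first is the identity $\varphi^{-1}(\sqrt0)=\sqrt{\ker\varphi}$ for every morphism $\varphi$ (Proposition 3 and Appendix A). Its proof uses lower envelopes on compact shells, a version of du Bois-Reymond's theorem, smoothing by convolution, a partition of unity, and a smoothness criterion for quotients.
2. The second is part (d) (Proposition 8 and Appendix B). Its five-step proof develops orders of vanishing along closed sets. It uses four more lemmas and du Bois-Reymond's theorem again, and builds an auxiliary function for each generator of $J$.

The algebra of the $\infty$-radical is developed further in [BM, BFM], which record the easy inclusion $\sqrt{\varphi^{-1}(I)}\subseteq\varphi^{-1}(\sqrt I)$. Taroyan [Ta] carries both de Rham spaces into derived geometry. I know of no proof of Theorem 1 other than the original one.

### What is new

Both appendices are replaced by Lemma 2 and two short consequences of it. Each consequence is sharper than its counterpart in [BK].

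- **Proposition 3** shows that $\infty$-nilpotence is witnessed by a function of one real variable. The witness in [BK, Proposition 2] has coefficients in the ring, so it cannot be pulled back along a morphism. Without coefficients, step 1 is immediate.
- **Proposition 5** shows that for a given $f$, a single function $\theta$ tests whether $f$ has zero germ along any ideal.

The analysis of the reflection in Section 5 is also new, as far as I know.

Several ingredients are borrowed. Summing cutoff functions with small coefficients is the classical device of Borel and Whitney; see [To, Ch. V] for its use in dividing flat functions. The fibre product in (a) is standard in algebraic geometry [GR]. Proposition 5 is modelled on Krull's intersection theorem, and its use of compactness parallels [BK, Lemma 14].

## 2. One flat function

Let
$$\Theta=\{\theta\in C^\infty(\mathbb R):\ \theta^{-1}(0)=\{0\}\}.$$

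**Lemma 2.** *Let $F\in C^\infty(\mathbb R\times\mathbb R^n)$ satisfy $F(t,x)\ne0$ whenever $t\neq0$, and let $\varepsilon_1,\varepsilon_2,\ldots>0$. There is $\theta\in\Theta$ such that*

*(i) $F$ divides $\theta(t)$ in $C^\infty(\mathbb R\times\mathbb R^n)$;*

*(ii) $|\theta(t)|\le\varepsilon_k$ whenever $|t|\le1/k$.*

*Proof.* Choose smooth $\rho_j\colon\mathbb R\to[0,1]$ with zero set $[-1/j,1/j]$. The function $u_j=\rho_j(t)/F(t,x)$, extended by zero across $t=0$, is smooth. Choose
$$0<c_j\le2^{-j}\min(\varepsilon_1,\dots,\varepsilon_j)$$
so small that all derivatives of $c_ju_j$ of order at most $j$ are bounded by $2^{-j}$ on the ball of radius $j$. Then $\sum c_ju_j$ is smooth, and so is
$$\theta(t):=\sum_j c_j\rho_j(t)=F\cdot\sum_j c_ju_j .$$
This function vanishes exactly at $t=0$ and satisfies (i). If $|t|\le 1/k$, only the terms with $j>k$ contribute, which gives (ii). ∎

When only (ii) is needed, we take $F=1$.

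## 3. The quotient: parts (a)–(c)

**Proposition 3.** *In the $\infty$-case, for every ideal $I$ of every ring $A$,*
$$\sqrt I=\{a\in A:\ \theta(a)\in I\text{ for some }\theta\in\Theta\}.\tag{1}$$

*Proof.* Fix $a\in A$. Write $A/I=C^\infty(\mathbb R^E)/K$, with one coordinate $t$ representing $a$. By the universal property,
$$(A/I)\{a^{-1}\}=C^\infty(\mathbb R^E\times\mathbb R)/(K,\ ty-1),$$
where $y$ is the new coordinate.

If $\theta(a)\in I$, the ideal on the right contains $\theta(t)^2+(ty-1)^2$. This function vanishes nowhere, so it is a unit and $a\in\sqrt I$.

Conversely, let $a\in\sqrt I$. Then $1=\sum_{i=1}^r b_iF_i+b(ty-1)$ with $F_i\in K$. Setting $y=1/t$ shows that $F=\sum F_i^2\in K$ has no zero with $t\ne0$. Since $F$ depends on finitely many coordinates, Lemma 2(i) gives $\theta\in\Theta$ with $\theta(t)\in(F)\subseteq K$. Thus $\theta(a)\in I$. ∎

Formula (1) also holds in the nil case, with $\Theta$ replaced by $\{t,t^2,t^3,\dots\}$. With this convention the rest of this section covers both cases. In each case $\Theta$ is closed under products and its members are divisible by $t$. In particular $\theta(g)\in(g)$.

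**Lemma 4.** *The family $\mathcal I(J)$ is closed under finite intersections, and*
$$N_J(B)=\{\varphi\colon A\to B\ :\ \varphi(J)\subseteq\sqrt0\}.$$

*Proof.* If $\theta(a)\in\mathfrak a$ and $\eta(a)\in\mathfrak b$, then $(\theta\eta)(a)\in\mathfrak a\cap\mathfrak b$. Hence $\sqrt{\mathfrak a\cap\mathfrak b}=\sqrt{\mathfrak a}\cap\sqrt{\mathfrak b}$, which proves the first claim. Colimits of presheaves are computed objectwise, so $N_J(B)$ is a directed union:
$$N_J(B)=\{\varphi\colon A\to B\ :\ \varphi\text{ kills some }\mathfrak a\in\mathcal I(J)\}.\tag{2}$$

If $\varphi$ kills such an $\mathfrak a$, then $\varphi(J)\subseteq\varphi(\sqrt{\mathfrak a})\subseteq\sqrt0$.

Conversely, suppose $\varphi(J)\subseteq\sqrt0$. As in [BK, Lemma 8], put $\mathfrak a=J\cap\ker\varphi$. For each $g\in J$, formula (1) gives $\theta\in\Theta$ with
$$\varphi(\theta(g))=\theta(\varphi(g))=0,$$
so $\theta(g)\in\mathfrak a$. Thus $\mathfrak a\subseteq J\subseteq\sqrt{\mathfrak a}$, and therefore $\mathfrak a\in\mathcal I(J)$. ∎

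**Proof of (a) and (b).** Let $X=\operatorname{Spec}C$. The ideal of the main diagonal in $X^m$ is generated by the differences $\mathrm{pr}_i^*c-\mathrm{pr}_j^*c$ with $c\in C$. By Lemma 4, the $B$-points of its infinitesimal neighbourhood are the tuples $(\alpha_1,\dots,\alpha_m)\in X(B)^m$ such that
$$\alpha_i(c)-\alpha_j(c)\in\sqrt0\qquad\text{for all }c,i,j.$$
These are the tuples whose entries have the same image in $X_{\rm dR}(B)$.

For $m=2$, this says that $N(B)$ is the kernel pair of $X(B)\to X_{\rm dR}(B)$. A map of sets is the coequalizer of its kernel pair exactly when it is onto. This proves (a).

As $m$ varies, we obtain the nerve of the equivalence relation $N(B)$. This nerve is a disjoint union of contractible simplicial sets, one for each equivalence class. If $X$ is injective, the set of classes is $X_{\rm dR}(B)$. This proves (b). ∎

**Proof of (c).** Let $\mathfrak a\in\mathcal I(J)$. In the nil case $G_J\subseteq\mathfrak a$ by definition. In the $\infty$-case, let $f=fg$ with $g\in J$, and choose $\theta\in\Theta$ with $\theta(g)\in\mathfrak a$. Since $t-1$ divides $\theta(t)-\theta(1)$ and $(g-1)f=0$, we have
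$$\theta(1)f=\theta(g)f\in\mathfrak a.$$
As $\theta(1)\neq0$, it follows that $f\in\mathfrak a$.

By Lemma 4, the ideals $\mathfrak a/G_J$ form a base of neighbourhoods of $0$ for a linear topology. A morphism to a discrete ring is continuous exactly when it kills one of them. Now apply (2). ∎

## 4. The germ: part (d)

We are now in the $\infty$-case. For $\theta\in\Theta$ define the *$\theta$-th power* of an ideal $J$ by
$$J^\theta=(\theta(g):\ g\in J).$$
By (1) we have $J^\theta\subseteq J\subseteq\sqrt{J^\theta}$, so $J^\theta\in\mathcal I(J)$.

**Proposition 5.** *Let $A$ be finitely generated and point-determined, and let $f\in A$. There is $\theta\in\Theta$ such that, for every ideal $J$,*
$$f\in J^\theta\ \Longrightarrow\ f=fg\text{ for some }g\in J.$$

*Proof.* Regard $A$ as the ring of restrictions of smooth functions to a closed set $V\subseteq\mathbb R^n$, and represent its elements by functions on $\mathbb R^n$. Let $P=\{p\in V:f(p)\ne0\}$, and let $S$ be the closure of $P$.

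By compactness, for each $k\ge1$ there is a finite set $P_k\subseteq P$ such that every $w\in S$ with $|w|\le k$ lies within $k^{-2}$ of a point of $P_k$. By Lemma 2(ii), choose $\theta\in\Theta$ with
$$|\theta(t)|\le\frac{|f(p)|}{k}\qquad\text{whenever }|t|\le\frac1k\text{ and }p\in P_k.\tag{3}$$

Suppose that $f=\sum_{i=1}^r a_i\,\theta(g_i)$ on $V$, with $g_i\in J$. We claim that the $g_i$ have no common zero in $S$.

If $w\in S$ were one, choose $p_k\in P_k$ within $k^{-2}$ of $w$, for all large $k$. Then $g_i(p_k)=O(k^{-2})$, so eventually $|g_i(p_k)|\le1/k$ for every $i$. By (3),
$$0<|f(p_k)|\le\frac{|f(p_k)|}{k}\sum_{i=1}^r|a_i(p_k)|.$$
This is impossible for large $k$, because $a_i(p_k)\to a_i(w)$. The claim follows.

Thus the zero set of $q=\sum g_i^2\in J$ is disjoint from the closed set $S$. Take a smooth function $g$ equal to $1$ on $S$ and to $0$ near that zero set. Then $g$ is a smooth multiple of $q$, so $g\in J$. Also $f=fg$ on $V$. ∎

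**Proof of (d).** Part (c) and Proposition 5 give
$$G_J\ \subseteq\ \bigcap_{\mathfrak a\in\mathcal I(J)}\mathfrak a\ \subseteq\ \bigcap_{\theta\in\Theta}J^\theta\ \subseteq\ G_J .$$
A closed subscheme $\operatorname{Spec}(A/K)$ contains $N_J$ exactly when $K\subseteq\mathfrak a$ for all $\mathfrak a\in\mathcal I(J)$, that is, when $K\subseteq G_J$. So the germ is the smallest such subscheme. ∎

This completes the proof of Theorem 1.

## 5. Complement: the reflection among all schemes

Put $\widehat A=\lim_{\mathfrak a\in\mathcal I(J)}A/\mathfrak a$. By Theorem 1(c), this is the completion of $A/G_J$. For every ring $D$,
$$\operatorname{Hom}(N_J,\operatorname{Spec}D)=\lim_{\mathfrak a}\operatorname{Hom}(D,A/\mathfrak a)=\operatorname{Hom}(D,\widehat A),$$
compatibly with maps to $\operatorname{Spec}A$. So the reflection of $N_J$ among all schemes, or among all schemes over $\operatorname{Spec}A$, is $\operatorname{Spec}\widehat A$.

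The map $A/G_J\to\widehat A$ is injective in the nil case by definition, and in the $\infty$-case under the hypothesis of (d). Read literally, the reflection clauses of [BK, Proposition 9] also require it to be onto. The next proposition gives the classical positive case and shows that surjectivity fails in general.

**Proposition 6.** *Let $A$ be the ring of $X\times X$, and let $J$ be the ideal of the diagonal.*

*(i) In the nil case, $A\to\widehat A$ is onto if $X$ is finitely generated, but not if $X=\mathbb R^{\mathbb N}$.*

*(ii) In the $\infty$-case, $A\to\widehat A$ is not onto for $X=\mathbb R$.*

*Proof.* Generators of the ring of $X$ give generators $x_i,y_i$ of $A$. The elements $t_i=y_i-x_i$ generate $J$. We use $x,t$ as coordinates.

(i) If there are finitely many generators, the powers $J^k$ are cofinal in $\mathcal I(J)$. An element of $\widehat A$ is then represented by a formal series $\sum_k F_k(x,t)$ with $F_k\in(t)^k$. Borel's theorem says that every formal power series in $t$ with coefficients smooth in $x$ is the Taylor series along $t=0$ of a smooth function. Hence there is a smooth $F$ with $F-\sum_{k<m}F_k\in(t)^m$ for all $m$, as required.

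For $X=\mathbb R^{\mathbb N}$, every $\mathfrak a\in\mathcal I(J)$ contains a power of $t_1$. So $\sum_kx_kt_1^k$ defines an element of $\widehat A$. If it came from $F\in A$, reduction modulo the ideals $(t_1^m,t_2,t_3,\dots)$ would give $\partial_{t_1}^kF|_{t=0}=k!\,x_k$ for all $k\ge1$. This is impossible, since $F$ depends on finitely many coordinates.

(ii) Here $A=C^\infty(\mathbb R^2)$ and $J=(t)$. By (1), the ideals $(\theta(t))$ with $\theta\in\Theta$ belong to $\mathcal I(J)$ and are cofinal in it.

Write $\|\cdot\|_k$ for the $C^k$ norm, and let $I_k=(\frac1{k+1},\frac1k)$. Choose $v_k\in C^k_c(I_k)$ that is not $C^\infty$ and has $\|v_k\|_k<2^{-k}$. Put $v=\sum v_k$.

Call $u=\sum u_k$ a *$\theta$-smoothing* if, for all $k$,
$$u_k\in C_c^\infty(I_k),\qquad\|u_k\|_k<2^{-k},\qquad\|(u_k-v_k)/\theta\|_k<2^{-k}.$$
Smoothings have three properties.

- A $\theta$-smoothing $u$ is smooth on $\mathbb R$, and $|u-v|\le|\theta|$.
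- Any two $\theta$-smoothings $u,u'$ are congruent modulo $\theta$, since $\sum(u_k-u_k')/\theta$ converges with all derivatives.
- Any two members of $\Theta$ have a common smoothing, obtained by mollifying each $v_k$ finely enough.

Given $\mathfrak a\in\mathcal I(J)$, choose $\theta$ with $\theta(t)\in\mathfrak a$ and a $\theta$-smoothing $u$. By the last two properties, the class of $u(t)$ in $A/\mathfrak a$ is independent of both choices. These classes therefore define an element of $\widehat A$.

Suppose it comes from $F\in A$, and put $d(t)=F(0,t)-v(t)$. For every $\theta\in\Theta$ and every $\theta$-smoothing $u$, we have $F-u(t)\in(\theta(t))$. With the first property, this gives
$$d(t)=O(|\theta(t)|)\quad\text{as }t\to0,\qquad\text{for every }\theta\in\Theta.$$
Since $v$ is not smooth on $I_k$, there is $s_k\in I_k$ with $d(s_k)\ne0$. Lemma 2(ii) gives $\theta\in\Theta$ with $|\theta(s_k)|\le|d(s_k)|/k$ for all $k$, a contradiction. ∎

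The line $\mathbb R$ satisfies all the hypotheses of [BK, Proposition 9]. So in Theorem 1(d), closed subschemes cannot be replaced by arbitrary schemes over $\operatorname{Spec}A$. For those, the ring of germs must be replaced by its completion.
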